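\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathscr{S}^2}
\newcommand{\sH}{\mathscr{H}^2}
\newcommand{\sB}{\mathscr{B}^2}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\title{Obliquely Reflected BSDEs by a Fixed Point on the Drift}
\author{Claude}
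\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the two main theorems of Chassagneux and Richou on backward stochastic differential equations obliquely reflected in a convex domain. We give a short proof of their Markovian existence theorem, at full strength and including discontinuous directions of reflection. It applies Kakutani's theorem to the drift of the solution and uses no approximating equations. Their non-Markovian existence and uniqueness theorem is false as stated: we construct an example with two solutions. We prove a corrected version by a contraction argument. This version asks for a uniformly $C^3$ boundary, but it needs no exponential moment on the terminal condition and only a Lipschitz direction of reflection.
\end{abstract}

\noindent{\bf MSC Classification (2020):} 60H10, 60H30, 47H10.

\section{Introduction}

This paper is about backward stochastic differential equations (BSDEs) whose solution is kept in the closure of a non-empty open convex set $\cD\subset\R^d$ by an oblique push. Let $W$ be a $k$-dimensional Brownian motion and $(\cF_t)_{t\le T}$ its augmented filtration. Given a terminal condition $\xi$, a driver $f$ and a matrix field $H$, one looks for a progressively measurable triple $(Y,Z,\Phi)$ such that
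\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\ud s-\int_t^T H(s,Y_s,Z_s)\Phi_s\ud s-\int_t^T Z_s\ud W_s,\quad 0\le t\le T,\\
&Y\in\bar\cD\ \text{ a.s.},\qquad \Phi\in\partial\varphi(Y)\quad \mathrm{d}t\otimes\mathrm{d}\P\text{-a.e.}
\end{aligned}\right.
\end{equation}
Here $\partial\varphi(y)=\{u: u\cdot(y'-y)\le0\ \text{for all } y'\in\bar\cD\}$ is the outward normal cone at $y\in\bar\cD$. It reduces to $\{0\}$ in $\cD$, so the minimality condition $\int_0^T|\Phi_t|\1_{\{Y_t\notin\partial\cD\}}\ud t=0$ is part of \eqref{eq:main}.

The scalar equation goes back to \cite{EKPPQ}, and normal reflection in a convex set to \cite{GP}. Oblique reflection was treated in an orthant in \cite{Ram}, for switching problems in \cite{HT}, and under restrictions on $H$ and $f$ in \cite{GRR}. The general problem was taken up by Chassagneux and Richou \cite{CR}, whose results are applied to randomised switching in \cite{BCR}. Their paper, which we quote from its arXiv version, has two main theorems. Theorem 4.1 gives existence in a Markovian framework, for any convex domain and for $f$ and $H$ merely continuous in $(y,z)$. Theorem 3.1 asserts existence and uniqueness in a non-Markovian framework, for smooth $\cD$ and $H$. Both are obtained as limits of penalised equations, as is the related result of \cite{DFH}. We know of no other proof of either.

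Our aim is to simplify these proofs, and the outcome differs for the two theorems.
\begin{itemize}
\item We prove the Markovian theorem in full (Theorem \ref{th:markov}), together with its extension to discontinuous $H$ (Theorem \ref{th:disc}). The $L^2$-domination condition of \cite{CR} is weakened to absolute continuity, and we obtain a pointwise bound on $\Phi$.
\item The non-Markovian theorem cannot be proved at full strength, because its uniqueness statement is false (Proposition \ref{pr:counter}). Our Theorem \ref{th:regular} is a replacement which assumes more on $\cD$ and less on $\xi$ and $H$. Whether existence alone holds under the original assumptions is left open.
\end{itemize}

The method is to take the total drift $F=f-H\Phi$ as the unknown. It determines $(Y,Z)$ through a linear equation. In a convex domain the reflection only has to compensate the driver, so one expects $|\Phi|\le|f|/\eta$ when $H\upsilon\cdot\upsilon\ge\eta$ on unit normals. In \cite{CR} this bound is derived for a given solution in a smooth domain. We build it into the equation. In the Markovian case we replace $f$ by
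\begin{equation}\label{eq:idea}
f-\frac{|f|}{\eta}\,H\,\nabla d(\cdot,\cD),
\end{equation}
convexified at its discontinuities. A solution of the resulting unconstrained equation cannot leave $\bar\cD$, and so it solves \eqref{eq:main}. There is then no parameter to send to infinity. This removes the mollification of $f$ and $H$, the nonlinear penalised equations and their uniform estimates, and the term-by-term passage to the limit.

Several ingredients are borrowed. Replacing a normal cone by a bounded multiple of the subdifferential of the distance is a known device for deterministic sweeping processes \cite{Thi}. The convexification, due to Filippov and Krasovskii, and the closure argument based on Mazur's lemma are classical for differential inclusions \cite{AC}. The squared distance is the usual tool for the viability of BSDEs \cite{BQR}, and other fixed point formulations of BSDEs appear in \cite{CN}. As in \cite{CR,DFH}, compactness comes from the observation of Hamad\`ene, Lepeltier and Peng \cite{HLP} that domination turns weak convergence of Markovian drifts into strong convergence of solutions. Our non-Markovian proof iterates a scalar reflection problem, in the spirit of \cite{Ram}.

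Section \ref{se:setting} contains the assumptions and the one \emph{a priori} estimate that we need. Section \ref{se:regular} deals with the non-Markovian setting and Section \ref{se:markov} with the Markovian one. These two sections are independent of each other.

\paragraph{Notations}
We write $\E_\tau$ for $\E[\,\cdot\,|\cF_\tau]$, $\fP$ for the projection onto $\bar\cD$, and $M^\dagger$ for the transpose of $M$. The space $\sH$ consists of the progressively measurable $V$ with $\E\int_0^T|V_t|^2\ud t<\infty$, and $\sS$ of the continuous adapted $V$ with $\E\sup_t|V_t|^2<\infty$. The space $\sB$ consists of the $V\in\sH$ such that
\[
\|V\|_{\sB}^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T|V_s|^2\ud s\Big\|_{L^\infty}<\infty .
\]
By path continuity, the supremum is the same over stopping times and over deterministic times. For $V\in\sB$, the energy inequality \cite{Kaz} gives $\int_0^T|V_s|^2\ud s\in L^2$. The letter $C$ denotes a constant that depends only on the data and may vary between occurrences.

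\section{Setting and a preliminary estimate}\label{se:setting}

\subsection{Framework}

Throughout, $\xi\in L^2(\cF_T)$ takes its values in $\bar\cD$, the coefficients $f$ and $H$ are progressively measurable, and $L,\eta$ are positive constants. We write $\cY_t=\E_t[\xi]=\xi-\int_t^T\cZ_s\ud W_s$. The non-Markovian assumption of \cite{CR} is the following.

\paragraph{Assumption (SB)}
\begin{enumerate}[i)]
\item $\cZ\in\sB$.
\item $f$ is $L$-Lipschitz in $(y,z)$, and $\theta:=f(\cdot,\cY,\cZ)\in\sB$.
\item $\cD=\{\phi<0\}$ and $\partial\cD=\{\phi=0\}$, where $\phi\in C^2(\R^d)$ has a bounded gradient and equals $d(\cdot,\partial\cD)$ outside $\cD$ near $\partial\cD$.
\item $H=H(t,y)$ is deterministic, symmetric, bounded and uniformly positive definite. The derivatives $\partial_yH$, $\partial_tH^{-1}$, $\partial_yH^{-1}$ and $\partial^2_{yy}H^{-1}$ are continuous and bounded.
\end{enumerate}

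Let $\mathfrak T_\beta$ be the class of $\xi$ such that $\E\exp(\beta'\int_0^T|\cZ_s|^2\ud s)<\infty$ for some $\beta'>\beta$. Theorem 3.1 of \cite{CR} states that \eqref{eq:main} has a unique solution in $\sS\times\sB\times\sB$ if \textbf{(SB)} holds and $\xi\in\mathfrak T_\beta$ for a suitable $\beta$. We shall use the next assumption instead.

\paragraph{Assumption (SR)} Conditions \textbf{(SB)}(i)--(ii) hold, together with:
\begin{enumerate}[i)]
\setcounter{enumi}{2}
\item $\cD\ne\R^d$ and, for some $r>0$, the signed distance $\rho$ to $\partial\cD$ (negative in $\cD$) has bounded and uniformly continuous derivatives of orders $1$, $2$ and $3$ on $\{|\rho|<r\}$.
\item $H=H(\omega,t,y)$ is bounded by $L$ and $L$-Lipschitz in $y$, and $H\nabla\rho\cdot\nabla\rho\ge\eta$ on $\partial\cD$.
\end{enumerate}

Condition \textbf{(SR)}(iii) holds for half-spaces and for all bounded convex domains of class $C^3$, see \cite[Lemma 14.16]{GT}. Condition \textbf{(SR)}(iv) is weaker than \textbf{(SB)}(iv).

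In the Markovian framework, $X^{t,x}$ is the $\R^q$-valued solution of $\mathrm{d}X_s=b(s,X_s)\ud s+\sigma(s,X_s)\ud W_s$ started from $x$ at time $t$. We fix $a\in\R^q$ and set $X=X^{0,a}$. The data of \eqref{eq:main} are then $\xi=g(X_T)$, $f(t,X_t,y,z)$ and $H(t,X_t,y,z)$, for Borel functions $g$, $f$ and $H$. We define finite measures on $[0,T]\times\R^q$ by
\[
m_{t,x}(\mathrm{d}s,\mathrm{d}x')=\1_{\{s>t\}}\,\P(X^{t,x}_s\in\mathrm{d}x')\ud s,\qquad m=m_{0,a}.
\]

\paragraph{Assumption (AM)} For some $p\ge0$:
\begin{enumerate}[i)]
\item $b$ and $\sigma$ are Borel, and are Lipschitz with linear growth in $x$, uniformly in $t$.
\item $g$ takes its values in $\bar\cD$ and $|g(x)|\le L(1+|x|^p)$.
\item $f$ is continuous in $(y,z)$ and $|f(t,x,y,z)|\le L(1+|x|^p+|y|+|z|)$.
\item $|H|\le L$, and $H(t,x,y,z)\upsilon\cdot\upsilon\ge\eta$ for all $y\in\partial\cD$ and all unit vectors $\upsilon\in\partial\varphi(y)$.
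\item For each $t<T$ and almost every $x$ for the law of $X_t$, we have $m_{t,x}\ll m$.
\item $H$ is continuous in $(y,z)$ on $\bar\cD\times\R^{d\times k}$.
\end{enumerate}

\begin{Remark}
In place of (v), \cite{CR} requires $m_{t,x}$ to have a locally square integrable density with respect to $m$ on $[t+\delta,T]\times\R^q$, for every $\delta>0$. Letting $\delta\downarrow0$ shows that this implies (v).
\end{Remark}

\subsection{An \emph{a priori} estimate}

For $F\in\sH$, martingale representation gives a unique $(Y^F,Z^F)\in\sS\times\sH$ such that
\begin{equation}\label{eq:linear}
Y^F_t=\xi+\int_t^TF_s\ud s-\int_t^TZ^F_s\ud W_s .
\end{equation}
We set $f^F=f(\cdot,Y^F,Z^F)$. Given two drifts $F$ and $F'$, the prefix $\delta$ denotes the difference of the corresponding objects. For $\mu\ge0$ and any stopping time $\tau\le T$, It\^o's formula gives
\begin{equation}\label{eq:energy}
e^{\mu\tau}|\delta Y_\tau|^2+\E_\tau\int_\tau^Te^{\mu s}\big(\mu|\delta Y_s|^2+|\delta Z_s|^2\big)\ud s=2\,\E_\tau\int_\tau^Te^{\mu s}\,\delta Y_s\cdot\delta F_s\ud s .
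\end{equation}
Put $\kappa=1+2L/\eta$. Our fixed points will be found in the following set.

\begin{Lemma}\label{le:K}
Assume that $|f(t,y,z)|\le\alpha_t+L(|y-\cY_t|+|z-\cZ_t|)$ for some $\alpha\in\sH$. There is a bounded closed convex set $\cK\subset\sH$, containing $0$, with the following properties.
\begin{enumerate}[i)]
\item For $F\in\cK$ and $t\le T$,
\[
|Y^F_t-\cY_t|^2+\E_t\int_t^T\big(|Z^F_s-\cZ_s|^2+|F_s|^2\big)\ud s\le C\,\E_t\int_t^T\alpha_s^2\ud s .
\]
\item Let $F,G\in\sH$ satisfy $|G|\le\kappa|f^F|$. If $F\in\cK$, or if $F=G$, then $G\in\cK$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set $\mu=1+6\kappa^2L^2$, $N_t(V)=\E_t\int_t^Te^{\mu s}|V_s|^2\ud s$ and
\[
\cK=\{F\in\sH:\ N_t(F)\le6\kappa^2N_t(\alpha)\ \text{a.s., for every }t\}.
\]
This set is bounded, closed and convex. By \eqref{eq:energy} with $F'=0$ and Young's inequality, every $F\in\sH$ satisfies
\[
|Y^F_t-\cY_t|^2+N_t(Y^F-\cY)+N_t(Z^F-\cZ)\le\frac{N_t(F)}{6\kappa^2L^2}.
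\]
This gives (i). If $|G|\le\kappa|f^F|$, it also gives $N_t(G)\le3\kappa^2N_t(\alpha)+\frac12N_t(F)$, which proves (ii).
\end{proof}

\section{Well-posedness in a regular setting}\label{se:regular}

We first prove the corrected non-Markovian theorem, and then show that a correction is needed.

\subsection{Uniformly smooth domains}

\begin{Theorem}\label{th:regular}
Under \textbf{(SR)}, equation \eqref{eq:main} has a unique solution in $\sS\times\sB\times\sB$.
\end{Theorem}

The size of the push will be computed from a scalar problem. In the next lemma, the bound $\lambda\le\ell^+$ is known from \cite{EKPPQ}, and \eqref{eq:L1} is an analogue of the $L^1$-contraction of Brezis and Strauss \cite{BS}.

\begin{Lemma}\label{le:scalar}
Let $I=[S_0,S]$, let $\zeta\le0$ belong to $L^2(\cF_S)$, and let $\ell$ be progressively measurable with $\int_I|\ell_s|\ud s\in L^2$. There is a unique triple $(U,V,\lambda)$, with $(U,V)\in\sS\times\sH$, such that on $I$
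\begin{equation}\label{eq:scalar}
U_t=\zeta+\int_t^S(\ell_s-\lambda_s)\ud s-\int_t^SV_s\ud W_s,\qquad U\le0,\quad\lambda\ge0,\quad\lambda U=0 .
\end{equation}
It satisfies $\lambda\le\ell^+$. If $\lambda'$ corresponds to the data $(\zeta,\ell')$, then for every stopping time $\tau$ with values in $I$,
\begin{equation}\label{eq:L1}
\E_\tau\int_\tau^S|\lambda_s-\lambda'_s|\ud s\le\E_\tau\int_\tau^S|\ell_s-\ell'_s|\ud s .
\end{equation}
\end{Lemma}

\begin{proof}
By \cite{EKPPQ}, a scalar reflected BSDE with zero driver, a lower obstacle in $\sS$ and an $L^2$ terminal value above the obstacle has a square integrable solution. We apply this to $-U-\int_{S_0}^\cdot\ell\ud s$, with obstacle $-\int_{S_0}^\cdot\ell\ud s$. It gives \eqref{eq:scalar} with $\lambda\ud s$ replaced by $\mathrm{d}K$, where $K$ is continuous, non-decreasing and increases only on $\{U=0\}$.

Let $R$ be an It\^o process plus a continuous process of finite variation, and let $\varsigma$ be progressively measurable with $|\varsigma|\le1$ and $\varsigma R=|R|$. Then $|R|-\int\varsigma\ud R$ is non-decreasing. Indeed, this is Tanaka's formula for the two conventions $\mathrm{sgn}(0)=\pm1$, and $\varsigma$ is a convex combination of these two signs.

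Take first $R=U$ and $\varsigma=-\1_{\{U<0\}}$. Then $-\int\1_{\{U=0\}}\ud U$ is non-decreasing, so $\mathrm{d}K\le\1_{\{U=0\}}\ell\ud t$. Hence $\mathrm{d}K=\lambda\ud t$ with $\lambda\le\ell^+$.

Take next $R=U-U'$, which satisfies $R(\lambda-\lambda')\ge0$. Choose $\varsigma=\mathrm{sgn}(\lambda-\lambda')$ on $\{R=0\}$, so that $\varsigma(\lambda-\lambda')=|\lambda-\lambda'|$ a.e. Since $R_S=0$,
\[
0\ge\E_\tau\int_\tau^S\varsigma\ud R\ge\E_\tau\int_\tau^S\big(|\lambda-\lambda'|-|\ell-\ell'|\big)\ud s .
\]
This proves \eqref{eq:L1}, and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}]
1.a The function $\rho$ is convex, being the supremum of the signed distances to the supporting half-spaces of $\cD$. Let $\phi=\chi\circ\rho$, where $\chi$ is smooth and convex, constant on $(-\infty,-r/2]$ and equal to the identity on $[-r/4,\infty)$. Then $\phi$ is convex and $1$-Lipschitz, and $\bar\cD=\{\phi\le0\}$. Its derivatives of orders $1$ to $3$ are bounded and uniformly continuous on $\{\phi<r\}$. On this set we define
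\[
Q(y,z)=\tfrac12\mathrm{Tr}\big[z^\dagger\partial^2\phi(y)z\big]\ge0,\qquad
\gamma(t,y)=\frac{H\nabla\phi}{\max(H\nabla\phi\cdot\nabla\phi,\ \eta/2)} .
\]
The field $\gamma$ is Lipschitz in $y$ and bounded by $2L/\eta$. Moreover $\gamma\cdot\nabla\phi=1$ on $\{|\phi|\le r_0\}$, for some constant $r_0>0$.

Lemma \ref{le:K} applies with $\alpha=|\theta|$. For $F\in\cK$ it gives $f^F\in\cK$, and so
\begin{equation}\label{eq:bmo}
\|F\|_{\sB}+\|f^F\|_{\sB}+\|Z^F\|_{\sB}\le C .
\end{equation}

1.b We proceed backward on intervals $I=[S_0,S]$ of length at most $h\le1$. No constant below depends on $I$ or $h$, so one small value of $h$ will serve for all the steps.

Suppose that a solution has been built on $[S,T]$, with a drift $\bar F\in\sH$ such that $|\bar F|\le\kappa|f^{\bar F}|$. For $S=T$ there is nothing to assume. We extend $\bar F$ by $0$, so that $\bar F\in\cK$ by Lemma \ref{le:K}(ii). Let $\cK_I$ be the set of $F\in\cK$ equal to $\bar F$ outside $I$. All these drifts give the same $Y_S\in\bar\cD$. By Fatou's lemma, $\cK_I$ is complete for the distance induced by
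\[
\|V\|_*:=\sup_{S_0\le\tau\le S}\Big\|\E_\tau\int_\tau^S|V_s|\ud s\Big\|_{L^\infty}\le\sqrt h\,\|V\|_{\sB}.
\]

2.a Let $F\in\cK_I$, and drop the superscript $F$. On $I$ we have $|Y_t-\E_t[Y_S]|\le C\sqrt h$ and $\E_t[Y_S]\in\bar\cD$. Hence $\phi(Y)\le r/2$ for small $h$. Let $(U,\lambda)$ be given by Lemma \ref{le:scalar} with
\begin{equation}\label{eq:data}
\zeta=\phi(Y_S),\qquad\ell=\nabla\phi(Y)\cdot f-Q(Y,Z).
\end{equation}
Since $Q\ge0$, we have $\lambda\le|f|$. We define
\[
\Gamma(F)=f-\lambda\,\gamma(\cdot,Y)\ \text{ on }I,\qquad\Gamma(F)=\bar F\ \text{ elsewhere}.
\]
Then $|\Gamma(F)|\le\kappa|f^F|$, so $\Gamma$ maps $\cK_I$ into itself.

2.b It\^o's formula gives
\begin{equation}\label{eq:ito}
\phi(Y_\tau)=\E_\tau\Big[\phi(Y_S)+\int_\tau^S\big(\nabla\phi(Y)\cdot F-Q(Y,Z)\big)\ud s\Big].
\end{equation}
Subtracting \eqref{eq:scalar} and using \eqref{eq:bmo}, we get
\begin{equation}\label{eq:gap}
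\phi(Y_t)-U_t=\E_t\int_t^S\big(\nabla\phi(Y)\cdot(F-f)+\lambda\big)\ud s,\qquad|\phi(Y)-U|\le C\sqrt h .
\end{equation}
Where $\lambda>0$ we have $U=0$, hence $\gamma\cdot\nabla\phi(Y)=1$ for small $h$. If $F=\Gamma(F)$, the integrand in \eqref{eq:gap} therefore vanishes and $\phi(Y)=U$. Thus $Y$ stays in $\bar\cD$, and $\lambda$ vanishes unless $Y\in\partial\cD$. A fixed point consequently extends the solution to $I$, with $\Phi=\lambda\nabla\phi/(H\nabla\phi\cdot\nabla\phi)$ where $\lambda>0$ and $\Phi=0$ elsewhere. Note that $|\Phi|\le|f|/\eta$.

3.a We now show that $\Gamma$ is a contraction. Let $F,F'\in\cK_I$ and $\Delta=\|\delta F\|_*\le C\sqrt h$. By \eqref{eq:linear}, and by \eqref{eq:energy} with $\mu=0$, we have on $I$
\begin{equation}\label{eq:diff}
|\delta Y|\le\Delta,\qquad\big\||\delta Z|^2\big\|_*\le2\Delta^2 .
\end{equation}
Write $Q=Q(Y,Z)$, $Q'=Q(Y',Z')$ and $J=(1+|f|)|\delta Y|+|\delta Z|$. The Lipschitz bounds and $\lambda\le|f|$ give
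\begin{equation}\label{eq:J}
|\Gamma(F)-\Gamma(F')|\le C(J+|\delta\lambda|),\qquad|\delta\ell|\le CJ+|Q-Q'|,\qquad\|J\|_*\le C\sqrt h\,\Delta .
\end{equation}

3.b The quadratic term matters only after the boundary has been approached, and from then on it is small. Given a stopping time $\tau_0$ in $I$, let $\tau=\inf\{t\ge\tau_0:U_tU'_t=0\}\wedge S$. Both $\lambda$ and $\lambda'$ vanish on $[\tau_0,\tau)$, so \eqref{eq:L1} gives
\begin{equation}\label{eq:lambda}
\E_{\tau_0}\int_{\tau_0}^S|\delta\lambda|\ud s\le C\sqrt h\,\Delta+\E_{\tau_0}\int_\tau^S|Q-Q'|\ud s .
\end{equation}
On $\{\tau<S\}$, \eqref{eq:gap} and \eqref{eq:diff} show that $\phi(Y_\tau)$ and $\phi(Y'_\tau)$ are both at least $-C\sqrt h$. Since $\phi(Y_S)\le0$, \eqref{eq:ito} yields
\begin{equation}\label{eq:small}
\E_\tau\int_\tau^S(Q+Q')\ud s\le C\sqrt h .
\end{equation}

3.c Let $\varepsilon=h^{1/4}$, with $h$ so small that $\Delta\le\varepsilon<r/2$, and let $\varpi$ be a modulus of continuity of $\partial^3\phi$. For $\phi(y)\le r/2$ and $|e|\le\varepsilon$,
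\[
|Q(y+e,z)-Q(y,z)-\nabla_yQ(y,z)\cdot e|\le\varpi(\varepsilon)|z|^2|e| .
\]
As in Glaeser's inequality, we take $e$ of length $\varepsilon$ opposite to the gradient and use $Q\ge0$. This gives $|\nabla_yQ|\le Q/\varepsilon+\varpi(\varepsilon)|z|^2$. We now change $Y$ to $Y'$, and then $Z$ to $Z'$ in the non-negative quadratic form $Q(Y',\cdot)$, to obtain
\[
|Q-Q'|\le\big(Q/\varepsilon+2\varpi(\varepsilon)|Z|^2\big)|\delta Y|+C\sqrt{Q'}\,|\delta Z|+C|\delta Z|^2 .
\]
By \eqref{eq:bmo}, \eqref{eq:diff}, \eqref{eq:small} and the Cauchy--Schwarz inequality,
\[
\E_\tau\int_\tau^S|Q-Q'|\ud s\le C\big(\varepsilon+\varpi(\varepsilon)\big)\Delta .
\]
With \eqref{eq:J} and \eqref{eq:lambda}, this gives $\|\Gamma(F)-\Gamma(F')\|_*\le C(\varepsilon+\varpi(\varepsilon))\Delta$. For small $h$, the map $\Gamma$ thus has a unique fixed point. After finitely many steps we have a solution on $[0,T]$, and it lies in $\sS\times\sB\times\sB$ by \eqref{eq:bmo}.

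4. Let $(Y,Z,\Phi)$ be any solution in this space, with drift $F=f-H\Phi$. Then $H\Phi=\lambda\gamma(\cdot,Y)$, where $\lambda=H\Phi\cdot\nabla\phi(Y)\ge0$. By It\^o's formula, $\phi(Y)$ and $\lambda$ solve \eqref{eq:scalar} with the data \eqref{eq:data}, on every interval. Hence $\lambda\le|f|$, and $F\1_{[S_0,T]}\in\cK$ by Lemma \ref{le:K}(ii). By backward induction, $F\1_{[S_0,T]}$ is the fixed point of $\Gamma$ at each step. This determines $(Y,Z)$ and $\lambda$, and therefore $\Phi$.
\end{proof}

\subsection{A counter-example under (SB)}

\begin{Proposition}\label{pr:counter}
For $d=4$ and $k=1$, there are data satisfying \textbf{(SB)} for which \eqref{eq:main} has two distinct solutions in $\sS\times\sB\times\sB$. The domain and $H$ are of class $C^\infty$, and $f$ is bounded and independent of $(y,z)$. Moreover $|\cZ|\le1$, so that $\xi\in\mathfrak T_\beta$ for every $\beta$.
\end{Proposition}

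The mechanism resembles the self-similar examples of non-uniqueness for the Skorokhod problem in an orthant, due to Mandelbaum and to Bernard and El Kharroubi \cite{BK}. The domain is a quadrant with a rounded corner. One further coordinate makes the corner sharper, and another makes $H$ oscillate. The notation of the proof is local.

\begin{proof}
1. \emph{The domain.} We write $y=(a,b,v)\in\R\times\R\times\R^2$. Let $\epsilon(b)=e^{-2(b+1)}$, let $\vartheta$ be a smooth even probability density supported in $[-1,1]$, and set
\[
\psi(b,x)=\int|x+\epsilon(b)s|\,\vartheta(s)\ud s=\int\max\big(|x|,\epsilon(b)|s|\big)\,\vartheta(s)\ud s .
\]
The first expression shows that $\psi$ is smooth. The second shows that it is convex and lies between $|x|$ and $\max(|x|,\epsilon(b))$. Hence $\cD=\{v_1+v_2>\psi(b,v_1-v_2)\}$ is a smooth convex domain, and
\begin{equation}\label{eq:sandwich}
\{v\in\R_+^2,\ v_1+v_2\ge\epsilon(b)\}\subset\bar\cD\subset\{v\in\R^2_+\}.
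\end{equation}

To check \textbf{(SB)}(iii), note that the signed distance $\rho$ is smooth on an open set $O\supset\R^4\setminus\cD$. Take a smooth locally finite partition of unity $(\chi_i)_{i\ge0}$, with $\chi_0$ supported in $O$ and the others compactly supported in $\cD$. For $i\ge1$, let $\rho_i$ be a mollification of $\rho$ which is negative on the support of $\chi_i$ and satisfies $|\rho_i-\rho||\nabla\chi_i|\le2^{-i}$. Then $\phi=\chi_0\rho+\sum_{i\ge1}\chi_i\rho_i$ is as required, with $|\nabla\phi|\le2$.

2. \emph{The noise.} Let $T_0=3\sum_{j\ge1}j^{-2}$ and $T=T_0+1$. We cut $[0,T_0)$ into consecutive stages $j=1,2,\dots$, where stage $j$ consists of three consecutive intervals $I_j,I'_j,I''_j$ of length $j^{-2}$. Let $\zeta_j$ be the increment of $W$ over $I_j$, stopped when it reaches $\pm1/j$. By scaling, $p=\P(\zeta_j=1/j)\in(0,1)$ does not depend on $j$. The index $N=\min\{j:\zeta_j\ne1/j\}$ thus satisfies $\P(N>j)=p^j$. We set
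\[
A_t=-\frac{1+p}{1-p}\,\E_t\big[(-1)^N\big],\qquad B_t=\E_t\Big[\sum_{j\le N}\zeta_j\Big],\qquad r_j=(j+1)^{-2}.
\]
The martingale $A$ is bounded, and $B$ is the stochastic integral of an indicator. On $\{N>j\}$ we have $B_T\ge\sum_{i\le j}1/i-1\ge\log(j+1)-1$. Summing a geometric series for $A$, we find that on this event
\begin{equation}\label{eq:AB}
A_t=(-1)^j\ \text{ for }t\in I''_j,\qquad\epsilon(B_t)\le r_j\ \text{ from the end of }I_j\text{ on}.
\end{equation}
Also $\epsilon(B_t)\le r_0=1$ at all times.

3. \emph{The matrix.} Let $K=2/p$. Put $e_j=(1,0)$ for odd $j$ and $e_j=(0,1)$ for even $j$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. We define $H(y)=\mathrm{diag}(1,1,G(a))$, where
\[
G(a)=\begin{pmatrix}1+K^2\chi(a)&-K\\-K&1+K^2(1-\chi(a))\end{pmatrix}.
\]
The trace of $G$ is $2+K^2$ and its determinant is at least $1$, so \textbf{(SB)}(iv) holds. Moreover
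\begin{equation}\label{eq:G}
G\big((-1)^j\big)e_j=e_j-Ke_{j+1}.
\end{equation}

4.a \emph{The first solution.} Let $V_0=e_1$. On $\{N>j\}$, the process $V$ moves linearly during $I'_j$ from $r_{j-1}e_j$ to $r_je_{j+1}$. At all other times it is constant. Its speed $|\dot V|$ is at most $2$. We set $Y=(A,B,V)$ on $[0,T_0]$ and
\[
\xi=(0,B_{T_0},e_1),
\]
and let $Y$ move linearly from $Y_{T_0}$ to $\xi$ during $[T_0,T]$. By \eqref{eq:sandwich} and \eqref{eq:AB}, $\xi$ and $Y$ take their values in $\bar\cD$. Clearly $|\cZ|\le1$.

4.b \emph{The second solution.} Let $w(t)$ equal $K^{-j}e_{j+1}$ on $I_j\cup I'_j$ and move linearly to $K^{-j-1}e_j$ during $I''_j$. In stage $j$ we set
\[
U_t=p^{-j}\,\P(N>j\,|\,\cF_t)\,w(t)\in\R^2_+,
\]
and $U=0$ on $[T_0,T]$. The process $U$ is continuous and bounded by $2^{-j}$ in stage $j$. It vanishes after $I_N$, whereas $U_0=e_2/K\neq0$. It is a martingale on $I_j$ and is constant on $I'_j$. On $I''_j$ it has the derivative
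\[
D_t=c_j\1_{\{N>j\}}(e_j-Ke_{j+1}),\qquad c_j=j^22^{-j}/K .
\]
With $D=0$ at other times, $D$ is bounded and $U-\int_0^\cdot D\ud s$ is a bounded martingale. We set $Y'=Y+(0,0,U)$. By \eqref{eq:sandwich} and \eqref{eq:AB} again, $Y'$ takes its values in $\bar\cD$.

4.c \emph{The driver.} Let
\[
f_t=-(0,0,\dot V_t+D_t)\ \text{ on }[0,T_0),\qquad f_t=Y_{T_0}-\xi\ \text{ on }[T_0,T].
\]
This process is adapted and bounded. The drift of $\mathrm{d}Y'$ is $-f\ud t$, so $Y'$ solves \eqref{eq:main} with $\Phi'=0$.

Now let $\Phi_t=-c_j\1_{\{N>j\}}(0,0,e_j)$ on $I''_j$, and $\Phi=0$ at other times. Where $\Phi\ne0$ we have $V\cdot e_j=0$, so $\Phi\in\partial\varphi(Y)$ by \eqref{eq:sandwich}. By \eqref{eq:AB} and \eqref{eq:G}, $H(Y)\Phi=-(0,0,D)$. The drift of $\mathrm{d}Y$ is therefore $(-f+H(Y)\Phi)\ud t$, and $Y$ solves \eqref{eq:main} as well.

Each component of the two martingale parts is bounded or has a bounded integrand, and $\Phi$ is bounded. Both solutions thus belong to $\sS\times\sB\times\sB$, and $Y_0\ne Y'_0$.
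\end{proof}

\begin{Remark}
\begin{enumerate}[i)]
\item The gap in \cite{CR} lies in the stability estimate, Proposition 2.2. Their Proposition 2.1(ii) bounds $\E_t\int_t^T\gamma_s|Z_s|^2\ud s$ by $\E_t\int_t^T\gamma_s\Theta_s\ud s$, for a suitable process $\Theta$ and for \emph{increasing} weights $\gamma$. Step 3 of the proof of stability needs this bound for the weight $\Gamma_s|\delta Y_s|^2$ (in their notation), which is not increasing. Their Markovian results do not rely on that estimate.
\item The curvature of $\partial\cD$ is unbounded in the example, as \textbf{(SB)} allows. We do not know whether uniqueness holds in every bounded convex domain of class $C^2$.
\end{enumerate}
\end{Remark}

\section{Existence in the Markovian framework}\label{se:markov}

In this section $\cD$ is any non-empty open convex set. Only Section \ref{se:setting} is used.

\subsection{Continuous direction of reflection}

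The next statement contains Theorem 4.1 of \cite{CR}.

\begin{Theorem}\label{th:markov}
Under \textbf{(AM)}, equation \eqref{eq:main} has a solution $(Y,Z,\Phi)\in\sS\times\sH\times\sH$ such that
\[
Y_t=u(t,X_t),\qquad Z_t=v(t,X_t),\qquad|\Phi_t|\le\eta^{-1}|f(t,X_t,Y_t,Z_t)|,
\]
where $u$ and $v$ are Borel functions and $|u(t,x)|\le C(1+|x|^p)$ for all $(t,x)$.
\end{Theorem}

We use Kakutani's theorem in the form due to Fan and Glicksberg \cite{Fan,Gli}: \emph{a set-valued map of a non-empty compact convex subset of a Hausdorff locally convex space into itself, with non-empty convex values and a closed graph, has a fixed point.}

Lemma \ref{le:K} applies with $\alpha=L(1+|X|^p+|\cY|+|\cZ|)$. For $s\ge t$, both $\E_t|\cY_s|^2$ and $\E_t\int_t^T|\cZ_r|^2\ud r$ are at most $\E_t|\xi|^2$. The standard bound $\E_t|X_s|^{2p}\le C(1+|X_t|^{2p})$ then gives
\begin{equation}\label{eq:growth}
|Y^F_t|^2+\E_t\int_t^T|F_s|^2\ud s\le C(1+|X_t|^{2p}),\qquad F\in\cK .
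\end{equation}
Let $\sM$ be the closed subspace of $\sH$ formed by the processes $V(t,X_t)$ with $V$ Borel. We identify it with $L^2(m)$. The convex set $\cK\cap\sM$ contains $0$, and it is compact and metrisable for the weak topology.

We need two facts about the linear equation. The first is classical, see \cite[Theorem 4.1]{EPQ}. The second is the argument of \cite{HLP}, with a truncation of the density in place of its square integrability.

\begin{Lemma}\label{le:compact}
Assume \textbf{(AM)}(i)--(v) and let $F\in\cK\cap\sM$.
\begin{enumerate}[i)]
\item We have $Z^F\in\sM$, and $Y^F_t=u(t,X_t)$ for a Borel function $u$ with $|u(t,x)|\le C(1+|x|^p)$.
\item If $F^n\to F$ weakly in $\cK\cap\sM$, then $(Y^{F^n},Z^{F^n})\to(Y^F,Z^F)$ strongly in $\sH\times\sH$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $R^{t,x}=g(X_T^{t,x})+\int_t^TF(s,X^{t,x}_s)\ud s$ and $t_h=(t+h)\wedge T$. Set
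\[
u(t,x)=\E[R^{t,x}],\qquad v_h(t,x)=h^{-1}\,\E\big[R^{t,x}(W_{t_h}-W_t)^\dagger\big],
\]
with the value $0$ where these are undefined. The flow property of $X$, \eqref{eq:linear} and It\^o's isometry give
\[
Y^F_t=u(t,X_t),\qquad h^{-1}\,\E_t\int_t^{t_h}Z^F_s\ud s=v_h(t,X_t).
\]
As $h\to0$, the last process tends to $Z^F$ in $\sH$, by Jensen's inequality and the continuity of translations in $L^2$. Hence $Z^F\in\sM$. By \eqref{eq:growth}, we may set $u=0$ wherever the announced bound fails.

2. Let $G^n=F^n-F$ and fix $t<T$. For almost every $x$ for the law of $X_t$, the measure $m_{t,x}$ has a density $\pi\in L^1(m)$, and $\sup_n\int|G^n|^2\pi\ud m<\infty$ by \eqref{eq:growth}. For $M>0$,
\[
\Big|\int G^n\pi\ud m\Big|\le\Big|\int G^n\pi\1_{\{\pi\le M\}}\ud m\Big|+\Big(\int|G^n|^2\pi\ud m\Big)^{1/2}\Big(\int\pi\1_{\{\pi>M\}}\ud m\Big)^{1/2}.
\]
The first term on the right tends to $0$ by weak convergence. The second is small for large $M$, uniformly in $n$. Hence $Y^{F^n}_t-Y^F_t=\int G^n\ud m_{t,X_t}\to0$ a.s. By \eqref{eq:growth} and dominated convergence, $Y^{F^n}\to Y^F$ in $\sH$. Since $(G^n)$ is bounded in $\sH$, \eqref{eq:energy} then gives $Z^{F^n}\to Z^F$.
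\end{proof}

\begin{proof}[Proof of Theorem \ref{th:markov}]
1. We make \eqref{eq:idea} precise, omitting the variables $(t,x)$. Let $\nu(y)=(y-\fP y)/|y-\fP y|$ for $y\notin\bar\cD$, let $\nu=0$ on $\bar\cD$, and set
\[
\hat f(y,z)=f(y,z)-\eta^{-1}|f(y,z)|\,H(\fP y,z)\,\nu(y).
\]
Outside $\bar\cD$, $\nu(y)$ is a unit outward normal at $\fP y$. So \textbf{(AM)}(iv) gives $|\hat f|\le\kappa|f|$ and $(y-\fP y)\cdot\hat f\le0$. Let $\cG_\varepsilon(y,z)$ be the closed convex hull of the values of $\hat f$ on the ball $B((y,z),\varepsilon)$, and let $\cG=\bigcap_{\varepsilon>0}\cG_\varepsilon$. Since $f$ and $\fP$ are continuous,
\begin{equation}\label{eq:calG}
|w|\le\kappa|f(y,z)|\quad\text{and}\quad(y-\fP y)\cdot w\le0\qquad\text{for all }w\in\cG(y,z).
\end{equation}

2. For $F\in\cK\cap\sM$, we define
\[
\Gamma(F)=\big\{G\in\sM:\ G_t\in\cG(t,X_t,Y^F_t,Z^F_t)\quad\mathrm{d}t\otimes\mathrm{d}\P\text{-a.e.}\big\}.
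\]
This set is convex. It contains $\hat f(\cdot,X,Y^F,Z^F)$ by Lemma \ref{le:compact}(i), and it is contained in $\cK$ by \eqref{eq:calG} and Lemma \ref{le:K}(ii).

To see that the graph of $\Gamma$ is closed, let $F^n\to F$ and $G^n\to G$ weakly, with $G^n\in\Gamma(F^n)$. By Lemma \ref{le:compact}(ii), we may assume that $(Y^{F^n},Z^{F^n})\to(Y^F,Z^F)$ a.e. Then, for a.e.\ $(t,\omega)$ and every $\varepsilon$, the vector $G^n_t$ lies in the closed convex set $\cG_\varepsilon(t,X_t,Y^F_t,Z^F_t)$ for all large $n$. By Mazur's lemma, $G$ is an a.e.\ limit of convex combinations of the tails of $(G^n)$. Hence $G\in\Gamma(F)$.

Kakutani's theorem now gives $F\in\Gamma(F)$. We set $(Y,Z)=(Y^F,Z^F)$. Lemma \ref{le:compact}(i) provides $u$ and $v$.

3. We show that $Y$ stays in $\bar\cD$. The function $\psi=\frac12d(\cdot,\cD)^2$ is convex, with the Lipschitz gradient $y-\fP y$. For a partition $(s_i)$ of $[t,T]$, we thus have
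\[
0=\psi(Y_T)\ge\psi(Y_t)+\sum_i(Y_{s_i}-\fP Y_{s_i})\cdot(Y_{s_{i+1}}-Y_{s_i}).
\]
We take expectations and let the mesh tend to $0$. By \eqref{eq:calG},
\[
\E\,\psi(Y_t)\le\E\int_t^T(Y_s-\fP Y_s)\cdot F_s\ud s\le0 .
\]
Since $Y$ is continuous, almost surely $Y_t\in\bar\cD$ for all $t$.

4. It remains to identify the reflection. Let $y\in\bar\cD$ and $y_n\to y$. Every cluster point of $\nu(y_n)$ belongs to $\partial\varphi(y)$, because $\nu(y_n)\cdot(y'-\fP y_n)\le0$ for all $y'\in\bar\cD$. By \textbf{(AM)}(vi), all the limits of $\hat f$ along sequences tending to $(y,z)$ therefore lie in the compact convex set
\[
f(y,z)-H(y,z)\big\{w\in\partial\varphi(y):\ |w|\le\eta^{-1}|f(y,z)|\big\}.
\]
As $\hat f$ is locally bounded, a closed convex set which contains these limits also contains $\cG(y,z)$.

Write $f_t$ and $H_t$ for the coefficients evaluated at $(t,X_t,Y_t,Z_t)$. We have shown that, a.e., the closed convex set $\{w\in\partial\varphi(Y_t):H_tw=f_t-F_t\}$ contains a vector of norm at most $|f_t|/\eta$. Let $\Phi_t$ be its element of least norm. This is a Borel function of $(Y_t,H_t,f_t-F_t)$, because $\partial\varphi$ has a closed graph. Then $\Phi\in\sH$, and $(Y,Z,\Phi)$ solves \eqref{eq:main}.
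\end{proof}

\subsection{Discontinuous direction of reflection}

The same proof gives Theorem 4.2 of \cite{CR}. For $y\in\bar\cD$, let
\[
E(t,x,y,z)=\bigcap_{\varepsilon>0}\mathrm{pos}\big\{H(t,x,\tilde y,\tilde z)w:\ (\tilde y,\tilde z)\in B((y,z),\varepsilon),\ w\in\partial\varphi(y)\big\},
\]
where $\mathrm{pos}$ denotes the closed convex cone generated by a set. This cone is $\{0\}$ for $y\in\cD$.

\begin{Theorem}\label{th:disc}
Under \textbf{(AM)}(i)--(v), there is $(Y,Z,\Psi)\in\sS\times\sH\times\sH$ such that $Y\in\bar\cD$, $\Psi_t\in E(t,X_t,Y_t,Z_t)$ a.e., and
\[
Y_t=g(X_T)+\int_t^T\big(f(s,X_s,Y_s,Z_s)-\Psi_s\big)\ud s-\int_t^TZ_s\ud W_s,\qquad0\le t\le T .
\]
\end{Theorem}

\begin{proof}
Steps 1 to 3 above do not use \textbf{(AM)}(vi). Let $y\in\bar\cD$ and $(y_n,z_n)\to(y,z)$. Along a subsequence, $\nu(y_n)$ tends to some $w\in\partial\varphi(y)$ and $H(\fP y_n,z_n)$ tends to some matrix $H_\infty$. Since $\fP y_n\to y$, we have $H_\infty w\in E(y,z)$. All the limits of $\hat f$ at $(y,z)$ thus lie in the closed convex set $f(y,z)-E(y,z)$, which therefore contains $\cG(y,z)$. We take $\Psi=f^F-F$.
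\end{proof}

\end{document}
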